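\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}

\title{Nested hubs, prevalence and immunization in scale-free networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Whether an infection persists in a population depends on how contacts are shared among its members. In a scale-free (SF) network, with connectivity distribution $P(k)\sim k^{-\gamma}$, a few nodes have far more contacts than the rest. Pastor-Satorras and Vespignani \cite{pv01,pv02,chapter} studied this situation with a susceptible-infected-susceptible (SIS) model in discrete time. In their model a healthy node catches the infection with probability $\nu$ provided that it has infected neighbors, no matter how many, and an infected node recovers with probability $\delta$. We call this the \emph{threshold rule}. Their mean-field (MF) theory places the onset of the endemic state at the spreading rate $\lambda_c=\langle k\rangle/\langle k^2\rangle$, where $\lambda=\nu/\delta$. For the Barab\'asi-Albert (BA) network \cite{ba}, grown with $m$ links per node, it gives
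\begin{equation}
\rho\simeq 2e^{-1/m\lambda},\qquad g_c\simeq e^{-2/m\lambda}.
\label{mf}
\end{equation}
Here $\rho$ is the prevalence, and $g_c$ is the fraction of most connected nodes whose immunization eradicates the infection.

Later rigorous work has dealt mainly with the contact process, in which the infection rate is proportional to the number of infected neighbors. Its epidemic threshold vanishes for every $\gamma$ \cite{bbcs05,cd}, and its prevalence is a power of $\lambda$ up to logarithms \cite{mvy,can}. Targeted immunization was analyzed by Fernley and Jacob \cite{fj}. A key fact in these works is that a single hub sustains the contact process for a time exponential in its connectivity.

This fact fails under the threshold rule, since a hub is reinfected with probability at most $\nu$ per step. Accordingly, Cota, Mata and Ferreira \cite{cmf} reported a finite epidemic threshold for $\gamma>3$ in simulations of the continuous-time version, as MF theory predicts (see also Ref.~\cite{dh}). He, Dhara and Mukherjee \cite{hdm} have recently shown, however, that two-level stars of stars sustain epidemics with waning immunity at any spreading rate, and they point out that their argument covers the threshold rule. The vanishing of the threshold for $\gamma>3$ is thus essentially their result, and we borrow from them the idea of placing stars inside stars. Their work does not determine the prevalence or the immunization threshold.

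In this paper we obtain both quantities for all $\gamma\ge3$, with matching upper and lower bounds and no MF assumption. For the BA network we prove that, as $\lambda\to0$, Eq.~(\ref{mf}) has to be replaced by
\begin{equation}
\rho=e^{-(C+o(1))\ln^2(1/\lambda)},\qquad g_c=e^{-(2C+o(1))\ln^2(1/\lambda)},
\end{equation}
where $C\approx2.4$ is an explicit constant, independent of $m$ and $\delta$. This is larger than the MF prediction and smaller than any power of $\lambda$. For $\gamma>3$ we find a different law, which fixes $\ln(1/\rho)$ and $\ln(1/g_c)$ up to constant factors. In both cases the infection is sustained by stars nested to a depth that diverges as $\lambda\to0$. The main part of the work is to show that no other arrangement of nodes does better.

We also locate the exact threshold for uniform immunization when $\gamma\geq 3$, and show that the MF exponent of $g_c$ is correct when $2<\gamma<3$.

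\section{The SIS model in infinite networks}
\label{sec:model}

Fix $\delta\in(0,1]$. To each \emph{site} $(v,t)$, made of a node and an integer time, attach an independent uniform variable $U\in[0,1]$. The site is \emph{marked} if $U\le\nu$ and \emph{held} if $U\le1-\delta$. A \emph{path} is a sequence of sites at consecutive times in which each step either stays at the same node and arrives at a held site, or moves to a neighbor and arrives at a marked site. A node is infected at time $t$ if a path joins it to an initially infected node. For $\delta<1$ and $\nu\le1-\delta$ this is exactly the rule described above. For $\delta=1$ it is that rule with the convention that a node may be cured and reinfected within one step.

We consider two families of networks, always with $m\ge2$. The \emph{uncorrelated} SF network is the configuration model with independent connectivities of law $P(k)$. We assume that $P(k)=0$ for $k<m$, and that $k^\gamma P(k)$ lies between two positive constants for $k\ge m$. As the size $N$ grows, the neighborhood of a random node converges in law to a Galton-Watson tree \cite{hofstad}. Its root has $k$ children with probability $P(k)$, and each other node has $k$ children with probability $Q(k)=(k+1)P(k+1)/\langle k\rangle$.

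For the BA network, which has $\gamma=3$, the corresponding limit is the P\'olya-point tree \cite[Theorem 2.2]{bbcs14}. Each node has a position $x\in[0,1]$ and a strength $\sigma$, and each node other than the root is either \emph{old} or \emph{young}. The position of the root has density $2x$. A node at $x$ has $m$ old children ($m-1$ if it is itself young), with independent uniform positions in $[0,x]$. Its young children form a Poisson process of intensity $\sigma/x$ on $[x,1]$. Strengths are independent Gamma variables of unit scale, with shape $m+1$ for old nodes and $m$ otherwise.

The prevalence $\rho$ is the mean density of infected nodes, starting with all nodes infected, in the limit $N\to\infty$ followed by $t\to\infty$. The state of a node at time $t$ depends on a neighborhood of bounded radius. Hence $\rho$ is the probability, on the limiting tree, that a path coming from time $-\infty$ reaches the root at time $0$.

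Paths cannot use immune nodes. Let $K_c$ be the smallest $K$ for which the prevalence remains positive when all nodes of connectivity larger than $K$ are immune. The targeted immunization threshold is $g_c=\sum_{k>K_c}P(k)$, which is of order $K_c^{1-\gamma}$.

Throughout we write
\[
\ell=\ln(1/\nu),\qquad a=\gamma-2,\qquad \alpha=\ln a,\qquad \eta=\delta/2 .
\]
All estimates hold for $\lambda$ small enough. The letters $A$ and $c$ denote positive constants, independent of $\lambda$, that may change from line to line. We write $F\asymp G$ if $c\le F/G\le A$, and $F\ll G$ if $F/G\to0$. The \emph{branch} of a node consists of the node and its descendants. Finally, with $n$ running over the integers, let
\begin{equation}
f(x)=\inf_{n\ge2}\frac{2+(n-1)x}{\ln n},\qquad C=\int_0^1f(x)\,dx .
\label{f}
\end{equation}
The function $f$ is increasing, and $f(1)=5/\ln4<4$.

\medskip
\noindent\textbf{Theorem.} \emph{Let $\lambda\to0$. In the BA network, and in uncorrelated networks with $\gamma=3$,}
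\begin{equation}
\ln\frac1\rho=C\ell^2+O(\ell\ln\ell),\qquad
\ln\frac1{g_c}=2C\ell^2+O(\ell\ln\ell).
\label{main3}
\end{equation}
\emph{In uncorrelated networks with $\gamma>3$,}
\begin{equation}
\ln\frac1\rho\asymp\ln\frac1{g_c}\asymp
\ell^{3/2}\exp\sqrt{2\ell\ln(\gamma-2)} .
\label{main4}
\end{equation}
\emph{In uncorrelated networks with $2<\gamma<3$,}
\begin{equation}
g_c=\lambda^{(\gamma-1)/(3-\gamma)+o(1)} .
\label{main2}
\end{equation}

These statements are unchanged if $\ell$ is replaced by $\ln(1/\lambda)$. We assume $\gamma\ge3$ until the end of Section~\ref{sec:targeted}.

\section{Epidemic spreading in nested stars}
\label{sec:stars}

A hub waits for a time of order $1/\nu$ between two marks, and it is reinfected only if its neighborhood keeps the infection for that long. We begin by constructing neighborhoods that can do so. In this section and in Section~\ref{sec:lower} we use only \emph{marked paths}, which move at every step and occupy only marked sites.

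Let $\cS$ be a finite rooted tree. A \emph{bridge} of length $2t$ is a marked path from time $1$ to time $2t-1$ that avoids the root, and starts and ends at a child of the root. We use the same name for its translates in time. We say that $\cS$ has \emph{memory} $M$ with \emph{failure} $u$ if, for each integer $1\le t\le\lceil M\rceil$, a bridge of length $2t$ exists with probability at least $1-u$. For example, the star $\cS_0$ with $k_0=\lceil1/\nu\rceil$ leaves has memory $M_0=1$ with failure $1/e$.

\medskip
\noindent\textbf{Nesting rule.} \emph{Let $\cS$ have memory $M\geq 1$ with failure $1/2$. Given an integer $n\ge2$ and $z\ge1$, join a new root to the roots of}
\begin{equation}
k=\left\lceil 2z\,\nu^{-2}\,\Gamma^{n-1}\right\rceil,\qquad
\Gamma=4\max\left(1,\frac{\ell}{\nu M}\right),
\label{nest}
\end{equation}
\emph{copies of $\cS$. The new tree has memory $n(1-1/\ell)M$ with failure $e^{-z}$.}
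\medskip

To prove this we may take $M$ to be an integer. Put $\Delta=\lceil M/\ell\rceil$ and $L=M-\Delta+1$, so that $L\ge\Delta$ and $L\ge(1-1/\ell)M$. Let $v$ be the root of one copy, and give the label $i$ to the site $(v,2i+1)$. For $1\le t\le nL$ we join label $0$ to label $t$ as follows.

Set $n'=\lceil t/L\rceil\le n$. We ask for marks at the labels $0$ and $t$, and for a mark in each of the disjoint windows $\{iL-\Delta+1,\dots,iL\}$, $1\le i<n'$. A window contains a mark with probability at least $\min(1,\nu\Delta)/2\ge2/\Gamma$. Choosing one mark in each window leaves $n'$ gaps, each of at most $M$ labels. The gaps are bridged inside the copy independently, with probability at least $1/2$ each. The two labels are therefore joined with probability at least
\[
\nu^2(2/\Gamma)^{n'-1}2^{-n'}\ge\tfrac12\nu^2\Gamma^{1-n},
\]
and this bound also holds for $t=0$. Such a connection is a bridge of length $2(t+1)$ for the new root. The copies are independent, so all of them fail with probability at most $e^{-z}$. This proves the rule.

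Iterating the rule with factors $n_1,\dots,n_J$ gives nested stars $\cS_1,\dots,\cS_J$, with root connectivities $k_j$ and memories $M_j$. We use $z=1$ at every level except the last, and from now on $z$ denotes the value at the last level. We shall see that $\cS_J$ occurs in the network with probability at least $ce^{-\Lambda'}$, where
\begin{equation}
\Lambda'=\sum_{j=0}^Ja^{J-j+1}\ln(A_1k_j)
\label{cost}
\end{equation}
and $A_1$ is a large constant. We want to make $\Lambda'$ small, subject to
\begin{equation}
\nu M_J\ge z\gg\ell\Lambda' .
\label{enough}
\end{equation}

\emph{The case $\gamma=3$.} Here $a=1$. Let $x_j=\ell^{-1}\ln(4\ell/\nu M_j)$, so that $x_0=1+O(\ln\ell/\ell)$. As long as $M_{j-1}\le\ell/\nu$, we have $x_{j-1}>1/\ell$ and $\Gamma=e^{\ell x_{j-1}}$, and we let $n_j$ attain the infimum in $f(x_{j-1})$. Then $(n_j-1)/\ln n_j\le4\ell$, so $n_j\le\ell^2$. Since $\ell(x_{j-1}-x_j)=\ln n_j+O(1/\ell)$, there are $O(\ell)$ such levels, and
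\[
\ln k_j=2\ell+(n_j-1)\ell x_{j-1}+O(1)=\ell^2f(x_{j-1})(x_{j-1}-x_j)+O(1).
\]
The sum over $j$ is a Riemann sum of a bounded monotone function, with mesh $O(\ln\ell/\ell)$. Once the memory exceeds $\ell/\nu$, we add four levels with $n=\lceil2\ell\rceil$, the last one with $z=\ell^4$. They have $\Gamma=4$, and each contributes $O(\ell)$. Thus Eq.~(\ref{enough}) holds, with
\begin{equation}
\Lambda'=C\ell^2+O(\ell\ln\ell).
\label{cost3}
\end{equation}

\emph{The case $\gamma>3$.} Take $n_j=\lceil a^j\rceil$, $J=\lceil\sqrt{2\ell/\alpha}\,\rceil+3$ and $z=a^{2J}$. Then
\[
\ln M_J\ge\alpha J(J+1)/2-2J/\ell\ge\ell+2\alpha J .
\]
Since $\Gamma\le4\ell/\nu$, we have $\ln k_j\le A\ell a^j$. Hence
\begin{equation}
\Lambda'\le A\ell Ja^J\le A\ell^{3/2}e^{\sqrt{2\alpha\ell}},
\label{cost4}
\end{equation}
and Eq.~(\ref{enough}) holds again.

\section{Epidemic spreading in scale-free networks}

\subsection{Lower bound on the prevalence}
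\label{sec:lower}

We now show that nested stars pass the infection to one another indefinitely, as simple stars do in the contact process \cite{bbcs05,cd}. For later use we allow all nodes of connectivity larger than $K$ to be immune, and prove that
\begin{equation}
\rho\ge c\,\nu^2e^{-\Lambda'}\qquad\text{whenever }K\ge Ae^{\Lambda'} .
\label{lower}
\end{equation}

\emph{Fresh nodes.} In the uncorrelated case a \emph{fresh} node is a node other than the root whose branch has not been examined, and its \emph{successors} are its children. In the BA case a fresh node is an old node with uniform position in $[0,1/2]$ and unexamined branch. To obtain its successors, take each young child with position above $1/2$ and connectivity at most a constant $K_0$, and keep the first old child of that child if its position is below $1/2$. In both cases the successors are, given their number, independent fresh nodes.

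Let only fresh nodes of connectivity at most $K_0$ reproduce. This defines a Galton-Watson process with bounded offspring. As $K_0\to\infty$, its mean tends to $\sum_kkQ(k)>1$ in the uncorrelated case. In the BA case it tends to infinity, because without truncation a node at $x$ has on average at least $(m+1)/4x$ successors. We fix $K_0$ so that the mean exceeds $1$. By the second moment method, there are constants $c_0>0$ and $\beta>1$ such that, for all large $i$, generation $i$ has at least $\beta^i$ members with probability at least $c_0$. Put $k_*=\lceil8/c_0\rceil$.

\emph{Abundance of nested stars.} A node \emph{carries} $\cS_j$ if it is the root of a copy of $\cS_j$ made of nonimmune nodes of its branch. We shall select certain fresh nodes, called \emph{reservoirs}, that carry $\cS_J$ and have $k_*$ further successors, joined to them outside $\cS_J$, whose branches are not examined. A fresh node will be a reservoir with probability at least $ce^{-\Lambda'}$. Let $\cS_{-1}$ be a single node, and define
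\[
p_{-1}=1,\qquad p_j=(p_{j-1}/A_1k_j)^a,\qquad\text{so that }p_J=e^{-\Lambda'} .
\]
We use the fact that a binomial or Poisson variable with mean at least $2k$ is smaller than $k$ with probability at most $2/k$.

In the uncorrelated case we claim that a fresh node carries $\cS_j$ with probability at least $p_j/2$. This is clear for $j=-1$. For the induction let $d=\lceil5k_j/p_{j-1}\rceil$. With probability at least $cd^{-a}$ the node has between $d$ and $2d$ children, and it is then nonimmune. Even with the first $k_*$ children set aside, the mean number of children carrying $\cS_{j-1}$ is at least $2k_j$. The claim follows if $A_1$ is large. At the level $j=J$, the children set aside are the required successors.

In the BA case let $I_j=[p_j/4,p_j/2]$, and let $2c_1$ be the smaller of the probabilities of $1\le\sigma\le2$ for old and young nodes. We claim that a node with any given position in $I_j$ carries $\cS_j$, on young descendants with positions in $I_{j-1},\dots,I_{-1}$, with probability at least $c_1$. Given $1\le\sigma\le2$, its mean number of young children is at most $8/p_j$, so it is nonimmune with probability at least $0.9$. For $j\geq0$, the number of its young children in $I_{j-1}$ that carry $\cS_{j-1}$ in this way is Poisson, with mean at least $c_1A_1k_j/2\ge2k_j$. This proves the claim. A fresh node lies in $I_J$ with probability $p_J/2$. Its number of successors is then Poisson with mean at least $c/p_J$, so it is at least $k_*$ with probability close to $1$. The successors are reached through children with positions above $1/2$, which are not used in $\cS_J$.

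\emph{Transmission between reservoirs.} From each of the $k_*$ successors of a reservoir, run the Galton-Watson process for $\lceil A\Lambda'\rceil$ generations. Then examine the last generation and keep its first reservoir. If $A$ is large, we find one with probability at least $c_0/2$. It is joined to the previous reservoir by a route of nonimmune nodes, of length at most $r'=O(\Lambda')$.

Suppose that a marked path reaches a reservoir at time $0$, and consider the first $\lfloor e^{z/2}\rfloor$ positive even times at which this node is marked. Each gap between them is longer than $2\lceil M_J\rceil$ with probability at most $e^{-\nu M_J}\le e^{-z}$. Otherwise it lacks a bridge with probability at most $e^{-z}$. So all these sites are reached, except with probability $2e^{-z/2}$. From each of them, the direct path along a given route is marked with probability at least $\nu^{r'}$, and different attempts use different sites. By Eq.~(\ref{enough}) we have $e^{z/2}\nu^{r'}\to\infty$. Each next reservoir is therefore reached with probability at least $1/2$.

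After the first successful attempt we restart the argument at the new reservoir, using only its own branch and later times. The reservoirs reached in this way form a Galton-Watson process with at most $k_*$ offspring and mean at least $k_*c_0/4\ge2$. It survives with probability at least $c$.

With probability at least $c$, the root of the tree has connectivity at most $K_0$ and a fresh child. (In the BA case we ask for a root above $1/2$ whose first old child is below $1/2$.) Hence an infinite marked path starts from the root at time $0$ with probability at least $c\nu^2e^{-\Lambda'}$. Time reversal maps marked paths to marked paths and preserves the law of the marks. This proves Eq.~(\ref{lower}).

\subsection{Return probabilities}
\label{sec:return}

An upper bound has to account for all possible neighborhoods of a node. A \emph{loop} of duration $t$ at $v$ is a path from $(v,t_0)$ to $(v,t_0+t)$ inside the branch of $v$. On a fixed tree, let $G(t)$ be the probability of such a loop at the root for a given $t_0$. Let $G_i(t)$ be the same quantity for the $i$-th of the $D$ children of the root.

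Cut a loop at its visits to the root. It consists of $j$ held steps and of $n$ excursions of durations $s_1,\dots,s_n\ge2$. An excursion needs a mark at a child, a loop at that child, and a mark at the root. Different pieces depend on disjoint time intervals, so
\begin{gather}
G(t)\le\sum_{n\ge0}\sum_{j=0}^t\binom{n+j}{n}(1-\delta)^j\,\nu^n
\sum_{s_1+\dots+s_n=t-j}\ \prod_{i=1}^nb(s_i),
\label{renewal}\\
b(s)=\min\Big(1,\ \nu\sum_{i=1}^DG_i(s-2)\Big).\nonumber
\end{gather}
The term $n=0$ is $(1-\delta)^t$. Since $(1-\delta)e^\eta\le1-\eta$, the held steps can be summed with
\begin{equation}
\sum_{j\ge0}\binom{n+j}{n}(1-\delta)^je^{\eta j}\le\eta^{-n-1}.
\label{held}
\end{equation}

From now on $\Pr$ refers to the dynamics on a fixed tree, and $\E$ is the average over a tree with the following law $\pi$. In the uncorrelated case, $\pi$ is the equal mixture of the law of the whole tree and the law of the branch of a node other than the root. In the BA case it is the equal mixture of three laws: those of the whole tree, and of the branches of an old and of a young node with uniform position in $[0,1]$. In both cases the law of the whole tree is at most $3\pi$.

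Condition on $D$ and, in the BA case, on the position $x$ and the type of the root. The branches of the children are then independent, and the law of the $i$-th is at most $w_i\pi$. Here $w_i=2$ in the uncorrelated case, while $w_i=3/x$ for an old child and $w_i=3/(1-x)$ for a young one. Let $F\ge0$ be a function of the tree with $\E F\le y$, and let $F_i$ be its value on the $i$-th branch. Jensen's inequality and independence give
\begin{align}
\E\min\Big(1,\sum_iF_i\Big)&\le\phi(y):=\E\min\Big(1,y\sum_iw_i\Big),
\label{phi}\\
\E\Big[\prod_i(1+F_i)-1;\,D\le K\Big]&\le\psi_K(y):=\E\Big[\prod_i(1+w_iy)-1;\,D\le K\Big].
\label{psi}
\end{align}
For $\gamma\ge3$ and $K\ge12$ these functions satisfy
\begin{equation}
\phi(y)\le Ay\ln\frac ey\quad(y\le1),\qquad
\psi_K(y)\le Ay\ln\frac ey\quad(y\le1/K).
\label{ylog}
\end{equation}
In the uncorrelated case both bounds follow from $\pi(D\ge k)\le A/k$, together with $(1+2y)^D-1\le2e^2yD$ for $D\le1/y$.

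In the BA case $x$ has a bounded density under $\pi$. Given $x$, the mean of $\sum_iw_i$ is at most $3(2m+1)/x$, which yields the first bound. For the second, when $x\ge6y$ the conditional mean of the product is at most
\[
(1+3y/x)^m(1-3y/x)^{-m-1}\le1+Ay/x .
\]
When $x<6y$ and $D\le K$, the product is at most $e^6(9y/x)^m$. In this range the conditional probability of $D\le K$ is at most $e\,\E[e^{-D/K}\mid x]\le e(4Kx)^m$, by the generating function of the number of young children. The range $x<6y$ thus contributes at most $Ay$, and Eq.~(\ref{ylog}) follows.

In the next two subsections we find numbers $T$ and $\Lambda$ such that
\begin{equation}
\E G(t)\le Ae^{-\Lambda}\quad\text{for }\frac{T}{10\Lambda}\le t\le T,
\qquad \ell\ll\Lambda\ll T,\qquad \nu T\Lambda\to0 .
\label{goal}
\end{equation}

\subsection{The Barab\'asi-Albert network and $\gamma=3$}
\label{sec:three}

Take $T=1/(\nu\ell^3)$. Let $\Psi(t)=0$ for $t\le\ell^2$, and
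\[
\Psi(t)=(\ell-2\ln\ell)\int_{\ell^2}^tf\Big(\frac{\ln(T/s)}{\ell}\Big)\frac{ds}s
\qquad(\ell^2\le t\le T).
\]
Then $\Psi\le4\ell^2$ and $0\le\Psi'\le4/\ell\le\eta$. For $n\ge2$, the monotonicity and the definition of $f$ give
\[
\Psi(t)-\Psi(t/n)\le(\ell-2\ln\ell)\,f\Big(\frac{\ln(nT/t)}{\ell}\Big)\ln n
\le2\ell-4\ln\ell+(n-1)\ln\frac{nT}t .
\]
Hence, for every $n\ge1$,
\begin{equation}
e^{-\Psi(t/n)}\le\nu^{-2}\ell^{-4}(nT/t)^{n-1}e^{-\Psi(t)} .
\label{scale3}
\end{equation}

We prove by induction that $\E G(t)\le2e^{-\Psi(t)}$ for $t\le T$. This is trivial for $t\le\ell^2$. If it holds below $t$, then Eqs.~(\ref{phi}) and (\ref{ylog}) give $\E b(s)\le A\ell^2\nu e^{-\Psi(s)}$ for $2\le s\le t$. Since $b\le1$, we may keep in Eq.~(\ref{renewal}) only the factor of the longest excursion. Its duration $s$ is at least $(t-j)/n$, so that $\Psi(s)\ge\Psi(t/n)-\eta j$. There are at most $t^{n-1}/(n-1)!$ choices of the durations. Using Eq.~(\ref{held}) and then Eq.~(\ref{scale3}), we obtain
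\begin{align}
\E G(t)&\le(1-\delta)^t+A\ell^2\nu\sum_{n\ge1}\frac{\nu^n\,t^{n-1}}{\eta^{n+1}(n-1)!}\,e^{-\Psi(t/n)}
\label{step3}\\
&\le e^{-\Psi(t)}\Big[1+\frac A{\ell^2}\sum_{n\ge1}\frac{(n\nu T)^{n-1}}{\eta^{n+1}(n-1)!}\Big].\nonumber
\end{align}
The last series is bounded, because $n^{n-1}/(n-1)!\le e^n$ and $\nu T\to0$. This closes the induction. Equation~(\ref{goal}) therefore holds with
\begin{equation}
\Lambda=\Psi(T/\ell^3)=C\ell^2+O(\ell\ln\ell).
\label{L3}
\end{equation}

\subsection{Networks with $\gamma>3$}

For $\gamma>3$ too much is lost by keeping only the longest excursion. We shall instead bound all the moments of $G(t)$ at once, by a function of the product of the order and the time.

We first construct this function. For large $H$ define $X$ on $[0,H]$ by $X(0)=0$ and
\[
\alpha X'(h)=h+3+2\alpha+\ln\frac{H}{(1+h)(1+H-h)} .
\]
The function $X$ is convex, and
\begin{equation}
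X'(h)\ge1+\frac{1+h}{2\alpha},\qquad
X(H)-X(h)\ge\frac{H(H-h)}{4\alpha}.
\label{X}
\end{equation}
Moreover $\alpha X(H)=H^2/2-H\ln H+O(H)$. We take $H=\sqrt{2\alpha\ell}+\frac12\ln\ell-A_2$, where the constant $A_2$ is so large that $X(H)\le\ell-4H$. Put
\[
B=X(H)/2,\qquad s_0=B/\eta,\qquad T=s_0e^{X(H)},\qquad \Phi_*=Be^H .
\]
Then $\Phi_*\asymp\ell^{3/2}e^{\sqrt{2\alpha\ell}}$ and $\nu T\Phi_*^3\le s_0B^3e^{-H}\to0$. Define
\[
\Phi(s)=\eta s\ \ (0\le s\le s_0),\qquad
\Phi\big(s_0e^{X(h)}\big)=Be^h\ \ (0\le h\le H),\qquad
\Phi(s)=\Phi_*\ \ (s\ge T).
\]
Since $X'\ge1$, the ratio $\Phi(s)/s$ is nonincreasing, and $0\le\Phi'\le\eta$. The property we need is
\begin{equation}
\Phi(qs)\le\min(q,a)\,\Phi(s)+\frac q2\ln\frac Ts
\qquad(q\ge1,\ 0<s\le T).
\label{scale4}
\end{equation}

If $q\le a$ or $s\le s_0$, this follows from $\Phi(qs)\le q\Phi(s)$. Otherwise write $s=s_0e^{X(h)}$. We may assume that $\Phi(qs)>a\Phi(s)$, so that $\Phi(qs)=Be^{h+\alpha+\xi}$ with $\xi>0$ and $h+\alpha+\xi\le H$. Convexity gives $\ln q\ge(\alpha+\xi)X'(h)$. Bernoulli's inequality then gives $q\ge e^{\alpha X'(h)}X'(h)(e^\xi-1)$. Using Eq.~(\ref{X}), $H-h\ge\alpha$ and $B\le H^2/2\alpha$, we find
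\[
\frac q2\ln\frac Ts\ge\frac{e^{3+2\alpha}H^2}{16\alpha(1+\alpha)}\,e^h(e^\xi-1)
\ge aBe^h(e^\xi-1)=\Phi(qs)-a\Phi(s),
\]
which proves Eq.~(\ref{scale4}).

Now introduce the weights $\omega(s)=\Phi_*^{-3}(s/T)^{1/2}$. They satisfy
\[
\sum_{2\le s\le T}\frac{\nu}{\omega(s)}\le2\nu T\Phi_*^3\le\frac\eta2 .
\]
We claim that, for all real $p,q\ge1$,
\begin{align}
\E\,G(t)^p&\le(2/\eta)^p\,e^{-\Phi(pt)}&&(0\le t\le T),\label{momG}\\
\E\,[\omega(s)b(s)]^q&\le e^{-\Phi(qs)}&&(2\le s\le T).\label{momb}
\end{align}
The proof is an induction in time, made of two steps.

\emph{Equation (\ref{momb}) for all $s\le t$ implies Eq.~(\ref{momG}) for $t$.} If $s_1+\dots+s_n=t'=t-j$, H\"older's inequality with exponents $t'/s_i$ gives
\[
\E\prod_i[\omega(s_i)b(s_i)]^p
\le\prod_i\Big(\E\,[\omega(s_i)b(s_i)]^{pt'/s_i}\Big)^{s_i/t'}
\le e^{-\Phi(pt')}\le e^{-\Phi(pt)+\eta pj}.
\]
The resulting bound also holds for $n=0$, where $t'=0$. We apply Minkowski's inequality to Eq.~(\ref{renewal}) and use Eq.~(\ref{held}), which yields
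\[
\big(\E\,G(t)^p\big)^{1/p}\le e^{-\Phi(pt)/p}\sum_{n\ge0}\eta^{-n-1}(\eta/2)^n
=\frac2\eta\,e^{-\Phi(pt)/p}.
\]
For $t=0$ and $t=1$ no hypothesis is needed, so this step also starts the induction.

\emph{Equation (\ref{momG}) for $s-2$ implies Eq.~(\ref{momb}) for $s$.} If $q>\Phi_*$, it is enough to note that $\omega^q\le e^{-q}\le e^{-\Phi_*}$. For $q\le\Phi_*$ we use Rosenthal's inequality in the following form \cite{jsz}: independent variables $Z_i\ge0$ satisfy, with an absolute constant $A$,
\[
\E\Big(\sum_iZ_i\Big)^q\le(Aq)^q\Big[\sum_i\E Z_i^q+\Big(\sum_i\E Z_i\Big)^q\Big].
\]
We apply it to $Z_i=G_i(s-2)$, given $D$. Since $b\le1$ and $\Phi'\le\eta$, we get
\[
\E\,b(s)^q\le(Aq)^q\Big[e^{-\Phi(qs)}\,\E D+\E\min\big(1,De^{-\Phi(s)}\big)^q\Big].
\]
The tail bound $\pi(D\ge k)\le Ak^{-a}$ gives $\E D\le A$ and, for $y\le1$,
\[
\E\min(1,Dy)^q\le A\,y^{\min(q,a)}\ln(e/y).
\]
For $q=a$ this is a direct integration. Larger $q$ follow by monotonicity, and smaller $q$ by Jensen's inequality. We now multiply by $\omega(s)^q$ and use Eq.~(\ref{scale4}):
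\[
\E\,[\omega(s)b(s)]^q\le(Aq)^q\,\Phi_*^{1-3q}\,e^{-\Phi(qs)}
\le(A/\Phi_*)^q\,e^{-\Phi(qs)} .
\]
Since $\Phi_*\to\infty$, the induction is complete.

Finally, set
\begin{equation}
\Lambda=e^{-8\alpha}\Phi_*\asymp\ell^{3/2}e^{\sqrt{2\alpha\ell}} .
\label{L4}
\end{equation}
By Eq.~(\ref{X}), $X(H)-X(H-8\alpha)\ge2H\ge\ln(10\Lambda)$. Thus $\Phi(t)\ge\Lambda$ for $t\ge T/10\Lambda$, and Eq.~(\ref{momG}) with $p=1$ gives Eq.~(\ref{goal}).

\subsection{Upper bound on the prevalence}
\label{sec:upper}

By Eq.~(\ref{ylog}), the number $\mu=A\Lambda\geq 1$ satisfies
\begin{equation}
\phi(y)\le\mu y\ \ (e^{-\Lambda}\le y\le1),\qquad
\psi_K(y)\le\mu y\ \ (e^{-\Lambda}\le y\le1/K),\qquad
\nu T\mu\to0 .
\label{mu}
\end{equation}
Equations~(\ref{goal}) and (\ref{mu}) are the only estimates needed in the rest of the argument. Let $\tau=\lfloor T\rfloor$, and let $\cE$ be the event that some path from time $0$ to time $\tau$ visits the root. We show that
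\begin{equation}
\E\Pr(\cE)\le\varepsilon:=e^{-\Lambda+3\ell}.
\label{cross}
\end{equation}

Put $r=\lceil\Lambda\rceil$. Call a node \emph{slow} if it has a loop of duration at least $T/10\Lambda$ within $[0,\tau]$. Suppose that a path realizing $\cE$ never reaches depth $r$. Cut it at a visit to the root and keep the longer part, which joins the root to a node at some depth $d<r$. This part consists of $d$ single steps and $d+1$ loops, one at each node of the geodesic between its ends. One of the loops lasts at least $\tau/2r-1\ge T/10\Lambda$.

On $\cE$, therefore, a path visits both the root and a node $u$ that either lies at depth $r$, or lies at a smaller depth and is slow. Every node strictly between the root and $u$ is entered by the path, so it has a mark in $[1,\tau]$.

Let $y_d$ be the averaged probability that there is a slow node at depth $d$ whose intermediate ancestors all have such marks. By Eq.~(\ref{goal}), $y_0\le A(\tau+1)^2e^{-\Lambda}\le\nu\varepsilon$. By Eqs.~(\ref{phi}) and (\ref{mu}), $y_1\le\mu\nu\varepsilon$, and for $d\ge1$
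\[
y_{d+1}\le\phi(\nu\tau y_d)\le\max(y_d/e,\ \mu\nu\varepsilon).
\]
Hence $y_d\le\mu\nu\varepsilon$ for all $d$. If slowness is not required, the same recursion starts from $y_1\le1$, and at depth $r$ it gives $\max(e^{1-r},\mu\nu\varepsilon)=\mu\nu\varepsilon$. The total is at most $(r+1)\mu\nu\varepsilon\le\varepsilon$, which is Eq.~(\ref{cross}).

If the root is infected at time $\tau$, then $\cE$ occurs. Together with Eq.~(\ref{lower}), this gives
\begin{equation}
c\,e^{-\Lambda'-2\ell}\le\rho\le3e^{-\Lambda+3\ell}.
\label{both}
\end{equation}
Inserting Eqs.~(\ref{cost3}) and (\ref{L3}), or Eqs.~(\ref{cost4}) and (\ref{L4}), we obtain the statements on $\rho$ in the Theorem.

\section{Immunization of scale-free networks}

\subsection{Uniform immunization}

Let each node be immune independently, with a fixed probability $g$. Define
\[
g_p=1-\frac{\langle k\rangle}{\langle k(k-1)\rangle},
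\]
which equals $1$ when $\gamma=3$. If $g\ge g_p$, the cluster of nonimmune nodes containing the root is almost surely finite, and $\rho=0$.

If $g<g_p$, the argument of Section~\ref{sec:lower} applies with constants that depend on $g$. Indeed, each node of a nested star has to pass one more independent test, of probability $1-g$, and this is absorbed in $c_1$, $A_1$ and the constant in $d$. The mean offspring of the process of fresh nodes is multiplied by $1-g$, or by $(1-g)^2$ in the BA case, and it still exceeds $1$ when $K_0$ is large. The upper bound in Eq.~(\ref{both}) remains valid by monotonicity.

For small $\lambda$, the infection thus survives any fixed level of uniform immunization below the percolation threshold $g_p$, and its prevalence still obeys Eq.~(\ref{main3}) or (\ref{main4}). In the BA network, MF theory predicts that uniform immunization multiplies $\ln(1/\rho)$ by $1/(1-g)$ \cite{chapter}. We find that it leaves the leading term $C\ell^2$ unchanged.

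\subsection{Targeted immunization}
\label{sec:targeted}

Equation~(\ref{lower}) shows that $K_c\le Ae^{\Lambda'}$. We now prove that
\begin{equation}
\rho=0\qquad\text{whenever }K\le1/\varepsilon .
\label{dead}
\end{equation}
A finite-time estimate is not enough for this purpose. The immunized tree still contains arbitrarily large regions in which all connectivities are close to $K$, and these keep the infection for arbitrarily long times. We control them by a product recursion over the children of a node, in the spirit of the one introduced for the contact process by Bhamidi, Nam, Nguyen and Sly \cite{bnns}.

By monotonicity we may take $K\geq12$, and immunize only the nodes with more than $K$ children. Consider the paths that avoid immune nodes and start at time $0$ from a marked or held site. Let $\cN$ be the set of times $t\ge\tau$ at which such a path is at the root, and put
\[
q=\Pr(\cN\ne\emptyset),\qquad R=\frac q{1-q},\qquad\theta=\nu(\tau+1).
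\]
Note that $R=0$ if $D>K$. We write $\cN_i$, $q_i$ and $R_i$ for the same objects in the branch of the $i$-th child.

Let $t_1=\min\cN$, and let $t_{k+1}$ be the first element of $\cN$ not smaller than $t_k+\tau+1$. These are stopping times. A path that witnesses $t_{k+1}<\infty$ occupies a marked or held site at time $t_k+1$, and is at the root at least $\tau$ steps later. Given $t_k<\infty$, this has probability at most $q$. So $|\cN|$ is stochastically bounded by $\tau+1$ times a geometric variable. Since $(1-\nu)^{\tau+1}\ge1-\theta$, the mean of $(1-\nu)^{|\cN|}$ is at least
\begin{equation}
\sum_{k\ge0}(1-q)q^k(1-\theta)^k=\frac1{1+\theta R}.
\label{geom}
\end{equation}

If $\cN\ne\emptyset$, one of two events occurs, according to the time at which the path first visits the root.

The first event, $\cE'$, is that one of our paths lasts until time $\tau$ and visits the root by that time. It is contained in $\cE$. It fails if the root is not held at time $0$ and has no mark in $[0,\tau]$, so $1-\Pr(\cE')\ge\delta-\theta\ge\eta$.

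The second event is that the root is marked at time $t+1$, for some $i$ and some $t\in\cN_i$. The sets $\cN_i$ are independent of each other and of the marks of the root. By Eq.~(\ref{geom}), this event fails with probability at least $\prod_i(1+\theta R_i)^{-1}$.

Both events are decreasing in the independent variables $U$. By Harris's inequality \cite{harris}, their complements are positively correlated. Therefore
\[
1+R\le\frac{\prod_i(1+\theta R_i)}{1-\Pr(\cE')},
\]
and so
\begin{equation}
R\le\frac1\eta\Big[\Pr(\cE)+\prod_i(1+\theta R_i)-1\Big].
\label{Rrec}
\end{equation}

Let $R^{(n)}$ be defined with paths confined to depths smaller than $n$, so that $R^{(0)}=0$. The same derivation bounds $R^{(n+1)}$ in terms of the $R_i^{(n)}$. Averaging with Eqs.~(\ref{psi}) and (\ref{cross}), we find
\[
\E R^{(n+1)}\le\frac1\eta\Big[\varepsilon+\psi_K\big(\theta\,\E R^{(n)}\big)\Big].
\]
The number $y=2\theta\varepsilon/\eta$ lies in $[e^{-\Lambda},1/K]$, and Eq.~(\ref{mu}) gives $\psi_K(y)\le\mu y\le\varepsilon$. By induction, $\E R^{(n)}\le2\varepsilon/\eta$ for every $n$. Monotone convergence then shows that $q<1$ on almost every tree.

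Suppose that, on such a tree, a path from time $-\infty$ reached the root at time $0$ with positive probability. By the ergodic theorem, such paths would almost surely reach the root at arbitrarily large times, and we would have $q=1$. This contradiction proves Eq.~(\ref{dead}).

We conclude that $e^{\Lambda-3\ell}\le K_c\le Ae^{\Lambda'}$. Since $g_c\asymp K_c^{1-\gamma}$, the proof of Eqs.~(\ref{main3}) and (\ref{main4}) is complete.

\medskip
The same method covers $2<\gamma<3$. Marked paths that always move away from the root, through nonimmune nodes, form a Galton-Watson process with mean $\nu\sum_{k<K}kQ(k)\asymp\nu K^{3-\gamma}$. Time reversal therefore gives $K_c\le A\nu^{-1/(3-\gamma)}$.

For the converse, fix $0<\kappa<1/2$ and take $K=\lfloor\nu^{-(1-2\kappa)/(3-\gamma)}\rfloor$. Delete the descendants of all nodes with more than $K$ children, and define $\pi$ from this pruned tree. Then $\E D\le A\nu^{2\kappa-1}$. With $\mu=A\nu^{2\kappa-1}$ and $T=\nu^{-\kappa}$, Eq.~(\ref{mu}) holds with no lower restriction on $y$.

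We repeat the induction of Section~\ref{sec:three} with $\Psi(t)=\frac\ell2\max(0,\ln(t/\ell^2))$. Since $\mu\nu\to0$, we now have $\E b(s)\le e^{-\Psi(s)}$, so the prefactor $A\ell^2\nu$ in Eq.~(\ref{step3}) is replaced by $1$. Also $e^{-\Psi(t/n)}\le\nu^{-(n-1)/2}e^{-\Psi(t)}$. Hence
\[
\E G(t)\le e^{-\Psi(t)}\Big[1+\nu\sum_{n\ge1}\eta^{-n-1}(\nu^{1/2}T)^{n-1}\Big]\le2e^{-\Psi(t)} .
\]
Thus Eq.~(\ref{goal}) holds with $\Lambda=\Psi(T/\ell^3)\asymp\ell^2$, and $K\le1/\varepsilon$. Equation~(\ref{dead}) gives $\rho=0$. As $\kappa$ is arbitrary, $K_c=\lambda^{-1/(3-\gamma)+o(1)}$, which proves Eq.~(\ref{main2}).

\section{Conclusions}

Under the threshold rule, a weak infection persists in networks with $\gamma\ge3$ because many nested levels of hubs store it while the top hub waits to be reinfected. At $\gamma=3$ the costs of the levels add up, and their optimization gives the constant $C$ of Eq.~(\ref{f}). For $\gamma>3$ each new level multiplies the accumulated cost by $\gamma-2$, which leads to Eq.~(\ref{main4}). The upper bounds show that no other structure improves on nested stars at the stated accuracy. The same structures fix the targeted immunization threshold, whose MF form is correct to leading order only for $\gamma<3$.

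These results concern the discrete-time model, with $N\to\infty$ taken first and $\lambda\to0$ last. We have not estimated extinction times in finite networks, nor the constant factors in Eq.~(\ref{main4}). The results also do not conflict with the simulations reported in Ref.~\cite{chapter}. For $m=3$, the leading terms $C\ln^2(1/\lambda)$ and $1/m\lambda$ become equal only near $\lambda=1/200$, where either prevalence is far too small to be measured. Describing the passage from the MF regime to the asymptotic one remains an open problem.

\begin{thebibliography}{99}

\bibitem{pv01} R. Pastor-Satorras and A. Vespignani, Epidemic spreading in scale-free networks, Phys. Rev. Lett. \textbf{86}, 3200 (2001).

\bibitem{pv02} R. Pastor-Satorras and A. Vespignani, Immunization of complex networks, Phys. Rev. E \textbf{65}, 036104 (2002).

\bibitem{chapter} R. Pastor-Satorras and A. Vespignani, Epidemics and immunization in scale-free networks, arXiv:cond-mat/0205260 (2002).

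\bibitem{ba} A.-L. Barab\'asi and R. Albert, Emergence of scaling in random networks, Science \textbf{286}, 509 (1999).

\bibitem{bbcs05} N. Berger, C. Borgs, J. T. Chayes and A. Saberi, On the spread of viruses on the internet, Proc. 16th ACM-SIAM Symposium on Discrete Algorithms, 301 (2005).

\bibitem{cd} S. Chatterjee and R. Durrett, Contact processes on random graphs with power law degree distributions have critical value 0, Ann. Probab. \textbf{37}, 2332 (2009).

\bibitem{mvy} T. Mountford, D. Valesin and Q. Yao, Metastable densities for the contact process on power law random graphs, Electron. J. Probab. \textbf{18}, no.~103 (2013).

\bibitem{can} V. H. Can, Metastability for the contact process on the preferential attachment graph, arXiv:1502.05633 (2015).

\bibitem{fj} J. Fernley and E. Jacob, Targeted immunisation thresholds for the contact process on power-law trees, arXiv:2312.04438 (2023).

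\bibitem{cmf} W. Cota, A. S. Mata and S. C. Ferreira, Robustness and fragility of the susceptible-infected-susceptible epidemic models on complex networks, Phys. Rev. E \textbf{98}, 012310 (2018).

\bibitem{dh} C. Dias and M. O. Hase, Weakening connections in heterogeneous mean-field models, arXiv:2102.05032 (2021).

\bibitem{hdm} Z. He, S. Dhara and D. Mukherjee, Waning immunity fails to restore a positive epidemic threshold on power-law networks, arXiv:2604.24684 (2026).

\bibitem{hofstad} R. van der Hofstad, \emph{Random Graphs and Complex Networks}, Vol.~2, Chapter 4 (Cambridge University Press, 2024).

\bibitem{bbcs14} N. Berger, C. Borgs, J. T. Chayes and A. Saberi, Asymptotic behavior and distributional limits of preferential attachment graphs, Ann. Probab. \textbf{42}, 1 (2014).

\bibitem{jsz} W. B. Johnson, G. Schechtman and J. Zinn, Best constants in moment inequalities for linear combinations of independent and exchangeable random variables, Ann. Probab. \textbf{13}, 234 (1985).

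\bibitem{bnns} S. Bhamidi, D. Nam, O. Nguyen and A. Sly, Survival and extinction of epidemics on random graphs with general degrees, Ann. Probab. \textbf{49}, 244 (2021).

\bibitem{harris} T. E. Harris, A lower bound for the critical probability in a certain percolation process, Proc. Cambridge Philos. Soc. \textbf{56}, 13 (1960).

\end{thebibliography}

\end{document}
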